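\documentclass[a4paper,leqno,12pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumerate}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks,breaklinks]{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}

\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}^1(\mathbb{F}_p)}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Spectral gap for Hecke congruence covers]{A short proof of the spectral gap for Hecke congruence covers of Schottky surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X=\Gamma\backslash\HH$, where $\Gamma\subset\SL(\ZZ)$ is a Schottky group whose limit set has dimension $\delta>\frac34$. Assuming the generalized Riemann hypothesis for quadratic $L$-functions, Soares showed that for almost all primes $p$ the Hecke congruence cover $X_0(p)$ has no new eigenvalue $s(1-s)$ with $s\geqslant\frac56\delta+\eta$. We give a short proof of this theorem, including the power saving in the number of exceptional primes. Zeta functions and transfer operators are replaced by integration over a hyperbolic ball, cut off on both sides to the convex core.
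\end{abstract}
\maketitle

\section{Introduction}

\subsection{Congruence covers and the main result}
By a theorem of Selberg \cite{Sel65}, the non-zero Laplace eigenvalues of the congruence covers of the modular surface are all at least $\frac3{16}$. The analogous problem for a finitely generated subgroup $\Gamma\subset\SL(\ZZ)$ of infinite index concerns the infinite-area surface $X=\Gamma\backslash\HH$. Let $\delta$ be the Hausdorff dimension of the limit set of $\Gamma$, and suppose that $\delta>\frac12$. For a finite cover $Y$ of $X$, let $\Omega(Y)$ be the multiset of those $s\in(\frac12,\delta]$ for which $s(1-s)$ is an $L^2$-eigenvalue of the Laplacian on $Y$. It is finite \cite{LP}, and it contains $\Omega(X)$ because eigenfunctions can be pulled back. We say that $Y$ has \emph{no new eigenvalues in $J$} if $\Omega(Y)\cap J$ and $\Omega(X)\cap J$ are equal as multisets.

Let $X(q)$ be the cover given by the kernel of reduction modulo $q$. The first explicit gap for these covers was obtained by the method of Sarnak--Xue \cite{SX}.

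\begin{theorem}[Gamburd \cite{Gam}]
If $\delta>\frac56$ and $p$ is a sufficiently large prime, then $X(p)$ has no new eigenvalues in $(\frac56,\delta]$.
\end{theorem}

Bourgain--Gamburd--Sarnak \cite{BGS} found a uniform but inexplicit gap for all $\delta>\frac12$ and square-free $q$. For Schottky groups, transfer operators lead to a larger explicit gap.

\begin{theorem}[Calder\'on--Magee \cite{CM}]
Let $\Gamma$ be a Schottky group with $\delta>\frac45$, and let $\eta>0$. If all prime factors of $q$ are sufficiently large, then $X(q)$ has no new eigenvalues in $[\frac\delta6+\frac23+\eta,\delta]$.
\end{theorem}

Soares \cite{Soa} went further for the Hecke congruence covers
\[
X_0(p)=\Gamma_0(p)\backslash\HH,\qquad \Gamma_0(p)=\left\{\begin{pmatrix}a&b\\c&d\end{pmatrix}\in\Gamma: c\equiv0 \bmod p\right\}.
\]
His result assumes the generalized Riemann hypothesis (GRH) for quadratic $L$-functions, which says that their zeros in the strip $0<\mathrm{Re}(s)<1$ have real part $\frac12$. Our purpose is to give a simpler proof of it.

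\begin{theorem}[Main theorem; {\cite[Theorem 1.4]{Soa}}]\label{thm:main}
Let $\Gamma\subset\SL(\ZZ)$ be a Schottky group with $\delta>\frac34$, assume GRH for quadratic $L$-functions, and let $\eta>0$. Then $X_0(p)$ has no new eigenvalues in $[\frac56\delta+\eta,\delta]$ for all $p$ in a set of primes of density one. More precisely, for $x\geqslant2$ the number of primes $p\leqslant x$ for which this fails is
\[
O\big(x^{1-\frac3\delta\eta}\log x\big),
\]
where the implied constant depends only on $\Gamma$.
\end{theorem}

The bound in \cite{Soa} has $x^\epsilon$ in place of $\log x$. Our argument also counts the new eigenvalues with multiplicity, as in \cite[Theorem 3.1]{Soa}. For $\frac12<\delta\leqslant\frac34$ it gives a gap as well, with $\frac\delta2+\frac14$ in place of $\frac56\delta$; see Theorem \ref{thm:count}.

\subsection{Outline of proof}
Let $P_R$ be the operator that integrates a function over balls of radius $R$, and let $\chi$ be the indicator function of the convex core. The operator $P_R$ multiplies an eigenfunction of parameter $s\geqslant\sigma>\frac12$ by at least $\frac12e^{\sigma R}$, and it is bounded below by $-4Re^{R/2}$. An integration by parts shows that such an eigenfunction has a fixed proportion of its mass on the core. It follows that each new eigenvalue contributes $\gg e^{2\sigma R}$ to the squared Hilbert--Schmidt norm of $\chi P_R\chi$ on the new part of $L^2$. The kernel of this operator is a sum of $O(e^{\delta R})$ unitary matrices of size $p$. We expand the square and sum over primes $p$ of size $x$. The diagonal terms contribute $O(x^2e^{\delta R})$. The others are sums of Legendre symbols, and under GRH they contribute $O(x^{1/2}e^{2\delta R}\log x)$. The choice $e^{\delta R}\asymp x^{3/2}$ gives the theorem.

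The arithmetic half of this argument is due to Soares. This includes the averaging of Hilbert--Schmidt norms over $p$, the character formula and the use of GRH. What changes is the analytic half. In \cite{Soa}, following \cite{MN,CM}, eigenvalues are realized as zeros of twisted Selberg zeta functions and then of determinants of refined transfer operators on Bergman spaces. These zeros are counted by Jensen's formula, with the help of distortion estimates for Schottky groups. We need none of these tools, nor the surjectivity of $\Gamma\to\SL(\FF_p)$.

Our substitute is closest to the pre-trace method of \cite{SX,Gam,Mag}, used recently by Lutsko \cite{Lut}. That method takes the trace of $\chi P^2\chi$ for a radial operator $P$. For $P=P_R$ the identity term is then of order $e^R$ per sheet, which is too large for the exponent $\frac56\delta$. We take the trace of $(\chi P_R\chi)^2$ instead, and the extra cutoff lowers $e^R$ to $e^{\delta R}$. Functions of the Laplacian have also been localized away from the ends in work on random covers \cite{HM,Moy}.

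\subsection{Organization of the paper}
Section \ref{sec:prelim} contains two lemmas valid on every finite cover of $X$. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}.

\subsection{Notation}
Implied constants may depend on $\Gamma$. The letter $p$ denotes a prime, and $p\sim x$ means $x/2<p\leqslant x$. We write $d$ for the hyperbolic distance, $\mu$ for the hyperbolic area and $B(z,R)$ for the closed ball in $\HH$. The Frobenius norm of $\gamma\in\SL(\R)$ is $\|\gamma\|$, so that $\|\gamma\|^2=\|\gamma^{-1}\|^2=2\cosh d(i,\gamma i)$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Schottky surfaces}
From now on $\Gamma\subset\SL(\ZZ)$ is a Schottky group with $\delta>\frac12$. We use only the following classical properties; see \cite{Bor} for all three, and \cite{Sul,LP} for the last.
\begin{enumerate}[(a)]
\item Every $\gamma\in\Gamma\smallsetminus\{I\}$ satisfies $|\tr\gamma|>2$.
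\item The surface $X$ is the union of its compact convex core and finitely many funnels. A funnel is a half-cylinder $[0,\infty)\times\R/l\ZZ$ with the metric $dr^2+\cosh^2r\,d\theta^2$.
\item For $R\geqslant0$ we have $\#\{\gamma\in\Gamma: d(i,\gamma i)\leqslant R\}\ll e^{\delta R}$.
\end{enumerate}

In the rest of this section $Y$ is a finite cover of $X$, not necessarily connected. Since $Y$ is complete, its Laplacian $\Delta\geqslant0$ is essentially self-adjoint on $C_c^\infty(Y)$. Let $\chi$ be the indicator function of the part of $Y$ lying over the convex core. The remainder of $Y$ is again a finite union of funnels.

\subsection{Mass on the convex core}
The next lemma takes the place of Gamburd's collar lemma \cite{Gam}. It rests on a standard bound for Rayleigh quotients on a funnel; compare \cite{BMM}.

\begin{lemma}\label{lem:core}
Every $f$ in the domain of $\Delta$ satisfies $\|\chi f\|^2\geqslant\|f\|^2-4\langle\Delta f,f\rangle$.
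\end{lemma}

\begin{proof}
We may assume that $f\in C_c^\infty(Y)$. On a funnel $F$ we integrate by parts in $r$. There is no boundary term because $\sinh0=0$, so
\[
\int_F|f|^2\,d\mu=-\iint\partial_r\big(|f|^2\big)\sinh r\,dr\,d\theta\leqslant2\int_F|f|\,|\nabla f|\,d\mu .
\]
By Cauchy--Schwarz, $\int_F|f|^2\,d\mu\leqslant4\int_F|\nabla f|^2\,d\mu$. Now sum over the funnels.
\end{proof}

\subsection{Integration over balls}
Lifting functions on each component of $Y$ to $\HH$, we define
\[
P_Rf(z)=\int_{B(z,R)}f(w)\,d\mu(w).
\]
This operator is bounded on $L^2(Y)$ by Schur's test. The ball $B(i,R)$ consists of the points $\xi+ie^u$ with $\xi^2\leqslant2e^u(\cosh R-\cosh u)$. Hence the Selberg transform of its indicator function is given, for $\lambda=s(1-s)$, by
\begin{equation}\label{eq:h}
h_R(\lambda)=\int_{B(i,R)}(\operatorname{Im}w)^s\,d\mu(w)=2\sqrt2\int_{-R}^Re^{(s-\frac12)u}\sqrt{\cosh R-\cosh u}\,du .
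\end{equation}

\begin{lemma}\label{lem:ball}
We have $P_R=h_R(\Delta)$ on $L^2(Y)$. Moreover, for $R\geqslant2$,
\begin{enumerate}[(i)]
\item $h_R(s(1-s))\geqslant\frac12e^{sR}$ for all $s\in[\frac12,1]$;
\item $h_R(\lambda)\geqslant-4Re^{R/2}$ for all $\lambda\geqslant0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), restrict the last integral in \eqref{eq:h} to $R-2\leqslant u\leqslant R-1$. There $\cosh R-\cosh u\geqslant\frac14e^R$ and $e^{(s-\frac12)u}\geqslant e^{(s-\frac12)R-1}$, and $\sqrt2/e>\frac12$. Part (ii) follows from (i) if $\lambda\leqslant\frac14$. If $\lambda>\frac14$, then $h_R(\lambda)$ is real, $\mathrm{Re}(s)=\frac12$, and the integrand has modulus at most $(e^R/2)^{1/2}$.

The identity $P_R=h_R(\Delta)$ goes back to Selberg \cite{Sel56}. We recall why it does not require finite area. Let $f\in C_c^\infty(Y)$, and let $m(r)\in C_c^\infty(Y)$ be the mean of $f$ over circles of radius $r$. Darboux's equation $m''+\coth(r)\,m'=-\Delta m$ (see \cite[Chapter II, \S4]{Hel}) integrates to
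\[
m(r)=f-\int_0^r\int_0^a\frac{\sinh b}{\sinh a}\,\Delta m(b)\,db\,da .
\]
Apply the spectral projection $Q=\mathbf 1_{[0,L]}(\Delta)$. As $\Delta$ is bounded on the range of $Q$, the resulting Volterra equation has a unique solution. Thus $Qm(r)=\varphi_r(\Delta)Qf$, where $\varphi_r(\lambda)$ solves the same equation with $1$ and $\lambda$ in place of $f$ and $\Delta$. Since $(\operatorname{Im}w)^s$ has eigenvalue $s(1-s)$, its mean over the circle of radius $r$ about $i$ is $\varphi_r(s(1-s))$. Integrating against $2\pi\sinh r\,dr$ over $[0,R]$ and letting $L\to\infty$, we get $P_Rf=h_R(\Delta)f$. Both operators are bounded, so they coincide.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Reducing the proof to a Hilbert--Schmidt norm}
For $\frac12<\sigma\leqslant\delta$ we count the new eigenvalues, with multiplicity, by
\[
N_p(\sigma)=\#\big(\Omega(X_0(p))\cap[\sigma,\delta]\big)-\#\big(\Omega(X)\cap[\sigma,\delta]\big).
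\]
The symbol $\ll_\sigma$ will indicate a constant that depends only on $\Gamma$ and on a positive lower bound for $\sigma-\frac12$.

\begin{theorem}[Main theorem, with multiplicities]\label{thm:count}
Assume GRH for quadratic $L$-functions, and put $\kappa=\min\{\frac3{2\delta},2\}$. For $\frac12<\sigma\leqslant\delta$ and $x\geqslant2$,
\[
\sum_{p\leqslant x}N_p(\sigma)\ll_\sigma x^{2-\kappa(2\sigma-\delta)}\log x .
\]
\end{theorem}

To deduce Theorem \ref{thm:main}, let $\delta>\frac34$ and $\sigma=\frac56\delta+\eta>\frac58$. We may assume that $\sigma\leqslant\delta$, since otherwise the interval is empty. Then $\kappa=\frac3{2\delta}$ and the exponent equals $1-\frac3\delta\eta$. Each exceptional prime contributes at least $1$ to the sum, which gives the stated bound. Density one follows from the prime number theorem. For $\delta\leqslant\frac34$, the exponent is less than $1$ as soon as $\sigma>\frac\delta2+\frac14$.

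We turn to the proof of Theorem \ref{thm:count}. Let $V_p$ be the space of complex functions on $\PP$ with sum zero. It has dimension $p$ and carries the unitary representation $\rho_p(\gamma)v(\ell)=v(\gamma^{-1}\ell)$ of $\Gamma$. Fix a Dirichlet domain for $\Gamma$, and let $K$ be the part of it lying over the convex core. This is a bounded set. For $z,w\in K$ put
\[
S_R(z,w)=\{\gamma\in\Gamma: d(z,\gamma w)\leqslant R\}.
\]

\begin{prop}[Eigenvalue counting]\label{prop:HS}
For all primes $p$ and all $R\geqslant R_0$, where $R_0$ depends only on a positive lower bound for $\sigma-\frac12$, we have
\[
N_p(\sigma)\ll_\sigma e^{-2\sigma R}\int_K\int_K\Big\|\sum_{\gamma\in S_R(z,w)}\rho_p(\gamma)\Big\|_{\HS}^2\,d\mu(z)\,d\mu(w).
\]
\end{prop}

\begin{proof}
Consider the cover $Y=\Gamma\backslash(\HH\times\PP)$ of $X$. The stabilizer of the line $[1:0]$ is $\Gamma_0(p)$, so $X_0(p)$ is a connected component of $Y$. Averaging over the fibres gives an orthogonal decomposition $L^2(Y)=L^2(X)\oplus H$, which is preserved by $\Delta$, $P_R$ and $\chi$. Here $H$ consists of the functions $f\colon\HH\to V_p$ that satisfy $f(\gamma z)=\rho_p(\gamma)f(z)$ and are square-integrable modulo $\Gamma$. Eigenfunctions on $X_0(p)$ extend by zero to $Y$. Hence $H$ contains $N_p(\sigma)$ orthonormal eigenfunctions with parameters $s\in[\sigma,\delta]$. Let $E$ be their span and $\Pi$ the orthogonal projection onto $E$.

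Let $f\in E$ be non-zero, and put $g=\chi f$. Since $\langle\Delta f,f\rangle\leqslant\sigma(1-\sigma)\|f\|^2$, Lemma \ref{lem:core} gives $\|g\|\geqslant(2\sigma-1)\|f\|$. In particular $\dim\chi E=N_p(\sigma)$. Furthermore,
\[
\|\Pi g\|\,\|f\|\geqslant\langle g,f\rangle=\|g\|^2\geqslant(2\sigma-1)\|g\|\,\|f\|,
\]
so $\|\Pi g\|\geqslant(2\sigma-1)\|g\|$. The operator $P_R=h_R(\Delta)$ preserves $E$ and $E^\perp$. We use Lemma \ref{lem:ball}(i) on $E$ and Lemma \ref{lem:ball}(ii) on $E^\perp$. As $\sigma>\frac12$, we obtain for $R\geqslant R_0$
\[
\langle P_Rg,g\rangle\geqslant\tfrac12e^{\sigma R}\|\Pi g\|^2-4Re^{R/2}\|g\|^2\geqslant\tfrac14(2\sigma-1)^2e^{\sigma R}\|g\|^2 .
\]
Let $T$ be the operator $\chi P_R$ on $\chi H$, and let $(g_j)$ be an orthonormal basis of $\chi E$. Then
\[
\|T\|_{\HS}^2\geqslant\sum_j|\langle Tg_j,g_j\rangle|^2=\sum_j\langle P_Rg_j,g_j\rangle^2\geqslant\tfrac1{16}(2\sigma-1)^4e^{2\sigma R}N_p(\sigma).
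\]
Finally, restriction to $K$ identifies $\chi H$ with $L^2(K,V_p)$. A function $g\in\chi H$ is supported on the translates $\gamma K$, so for $z\in K$
\[
Tg(z)=\int_K\sum_{\gamma\in S_R(z,w)}\rho_p(\gamma)\,g(w)\,d\mu(w).
\]
Thus $\|T\|_{\HS}^2$ is the double integral in the statement.
\end{proof}

\subsection{The number-theoretic bound}
The following proposition is the arithmetic argument of \cite[\S3.2]{Soa}, arranged for an arbitrary set of matrices. The count of fixed lines in its proof is credited there to Calder\'on, and the congruence modulo $p^2$ comes from \cite{SX}.

\begin{prop}\label{prop:primes}
Assume GRH for quadratic $L$-functions. Let $x\geqslant4$, and let $S\subset\Gamma$ be a set of matrices of norm at most $x/3$. Then
\[
\sum_{p\sim x}\Big\|\sum_{\gamma\in S}\rho_p(\gamma)\Big\|_{\HS}^2\ll x^2|S|+x^{1/2}|S|^2\log x .
\]
\end{prop}

We use GRH only through the following standard consequence; see \cite[Theorem 13.7]{MV} or \cite[Theorem 5.15]{IK}. If a positive integer $D\equiv0,1\bmod4$ is not a square, then the Kronecker symbol $(\frac D\cdot)$ is a non-principal character modulo $D$, and for $x\geqslant2$
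\begin{equation}\label{eq:GRH}
\sum_{p\leqslant x}\Big(\frac Dp\Big)\log p\ll x^{1/2}\log^2(Dx)
\end{equation}
with an absolute implied constant.

\begin{proof}[Proof of Proposition \ref{prop:primes}]
Since $\rho_p$ is unitary,
\begin{equation}\label{eq:expand}
\sum_{p\sim x}\log p\,\Big\|\sum_{\gamma\in S}\rho_p(\gamma)\Big\|_{\HS}^2=\sum_{\alpha,\beta\in S}\ \sum_{p\sim x}\tr\rho_p(\alpha^{-1}\beta)\log p .
\end{equation}
Each pair with $\alpha=\beta$ contributes $\sum_{p\sim x}p\log p\leqslant x^2\log x$.

Let $\alpha\neq\beta$, and put $\gamma=\alpha^{-1}\beta$ and $t=\tr\gamma$. By (a) and Cauchy--Schwarz, $3\leqslant|t|\leqslant\|\alpha\|\|\beta\|\leqslant x^2/9$. So for every $p\sim x$ the integers $\det(\gamma\pm I)=2\pm t$ are non-zero and smaller than $p^2$ in absolute value. They are therefore not divisible by $p^2$, which shows that $\gamma\not\equiv\pm I\bmod p$. Consequently the eigenspaces of $\gamma$ in $\FF_p^2$ are lines, one for each distinct root of $Z^2-tZ+1$ in $\FF_p$. As $p$ is odd, we get
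\[
\tr\rho_p(\gamma)=\#\{\ell\in\PP:\gamma\ell=\ell\}-1=\Big(\frac{t^2-4}p\Big).
\]
The number $D=t^2-4\leqslant x^4$ is congruent to $0$ or $1$ modulo $4$. It is not a square, since it lies strictly between $(|t|-1)^2$ and $t^2$. By \eqref{eq:GRH} at $x$ and at $x/2$, the pair $(\alpha,\beta)$ contributes $O(x^{1/2}\log^2x)$ to \eqref{eq:expand}. It remains to divide by $\log(x/2)$.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
Choose $C$ with $K\subset B(i,C)$, and define $R$ by
\[
e^{R+2C}=x^\kappa/18 .
\]
Let $x$ be so large that $x\geqslant4$ and $R\geqslant R_0$. If $z,w\in K$ and $\gamma\in S_R(z,w)$, then $d(i,\gamma i)\leqslant R+2C$. Since $\kappa\leqslant2$, this gives $\|\gamma\|^2\leqslant2e^{R+2C}\leqslant x^2/9$. By (c) it also gives $|S_R(z,w)|\ll x^{\kappa\delta}$. We sum Proposition \ref{prop:HS} over $p\sim x$ and apply Proposition \ref{prop:primes} under the integral. As $\kappa\delta\leqslant\frac32$, the result is
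\[
\sum_{p\sim x}N_p(\sigma)\ll_\sigma x^{-2\kappa\sigma}\big(x^{2+\kappa\delta}+x^{\frac12+2\kappa\delta}\log x\big)\ll x^{2-\kappa(2\sigma-\delta)}\log x .
\]
The last exponent is at least $2-\kappa\delta\geqslant\frac12$, so the bounds for $x,x/2,x/4,\dots$ add up to the same order of magnitude. The finitely many primes left over contribute $O_\sigma(1)$.
\end{proof}

\begin{remark}
Suppose only that quadratic $L$-functions have no zeros with $\mathrm{Re}(s)>\theta$, for some fixed $\theta\in[\frac12,1)$. The explicit formula then gives \eqref{eq:GRH} with $x^\theta$ in place of $x^{1/2}$, and the same proof yields Theorem \ref{thm:count} with $\kappa=\min\{\frac{2-\theta}\delta,2\}$. The value $\theta=\frac78$ is claimed in the preprint \cite{OAI}, which we have not checked and do not use above. Granting it, for $\delta\geqslant\frac9{16}$ almost all $X_0(p)$ have no new eigenvalues in $[\frac{17}{18}\delta+\eta,\delta]$, with no need for GRH.
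\end{remark}

\begin{thebibliography}{99}

\bibitem{BMM} W. Ballmann, H. Matthiesen and S. Mondal, \emph{Small eigenvalues of surfaces of finite type}, Compos. Math. \textbf{153} (2017), 1747--1768.

\bibitem{Bor} D. Borthwick, \emph{Spectral theory of infinite-area hyperbolic surfaces}, 2nd ed., Progress in Mathematics 318, Birkh\"auser, 2016.

\bibitem{BGS} J. Bourgain, A. Gamburd and P. Sarnak, \emph{Generalization of Selberg's $\frac3{16}$ theorem and affine sieve}, Acta Math. \textbf{207} (2011), 255--290.

\bibitem{CM} I. Calder\'on and M. Magee, \emph{Explicit spectral gap for Schottky subgroups of $\mathrm{SL}(2,\mathbb Z)$}, J. Eur. Math. Soc. (2025), DOI 10.4171/JEMS/1610.

\bibitem{Gam} A. Gamburd, \emph{On the spectral gap for infinite index ``congruence'' subgroups of $\mathrm{SL}_2(\mathbb Z)$}, Israel J. Math. \textbf{127} (2002), 157--200.

\bibitem{Hel} S. Helgason, \emph{Groups and geometric analysis}, Academic Press, 1984.

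\bibitem{HM} W. Hide and M. Magee, \emph{Near optimal spectral gaps for hyperbolic surfaces}, Ann. of Math. \textbf{198} (2023), 791--824.

\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic number theory}, AMS Colloquium Publications 53, 2004.

\bibitem{LP} P. Lax and R. Phillips, \emph{The asymptotic distribution of lattice points in Euclidean and non-Euclidean spaces}, J. Funct. Anal. \textbf{46} (1982), 280--350.

\bibitem{Lut} C. Lutsko, \emph{Exceptional eigenvalue density for thin groups}, arXiv:2608.18236.

\bibitem{Mag} M. Magee, \emph{Quantitative spectral gap for thin groups of hyperbolic isometries}, J. Eur. Math. Soc. \textbf{17} (2015), 151--187.

\bibitem{MN} M. Magee and F. Naud, \emph{Explicit spectral gaps for random covers of Riemann surfaces}, Publ. Math. IH\'ES \textbf{132} (2020), 137--179.

\bibitem{MV} H. L. Montgomery and R. C. Vaughan, \emph{Multiplicative number theory I. Classical theory}, Cambridge University Press, 2007.

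\bibitem{Moy} J. Moy, \emph{Spectral gap of random covers of negatively curved noncompact surfaces}, arXiv:2505.07056.

\bibitem{OAI} OpenAI, \emph{The quasi-Riemann hypothesis: a zero-free half-plane $\Re s>7/8$}, preprint, September 2026, github.com/openai/math.

\bibitem{SX} P. Sarnak and X. Xue, \emph{Bounds for multiplicities of automorphic representations}, Duke Math. J. \textbf{64} (1991), 207--227.

\bibitem{Sel56} A. Selberg, \emph{Harmonic analysis and discontinuous groups in weakly symmetric Riemannian spaces with applications to Dirichlet series}, J. Indian Math. Soc. \textbf{20} (1956), 47--87.

\bibitem{Sel65} A. Selberg, \emph{On the estimation of Fourier coefficients of modular forms}, Proc. Sympos. Pure Math. VIII, Amer. Math. Soc., 1965, 1--15.

\bibitem{Soa} L. Soares, \emph{Explicit spectral gap for Hecke congruence covers of arithmetic Schottky surfaces}, arXiv:2305.02228. Statements and numbering refer to this preprint. The version in Glasgow Math. J. (2025) also gives a smaller gap under the Lindel\"of hypothesis, which is not treated here.

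\bibitem{Sul} D. Sullivan, \emph{The density at infinity of a discrete group of hyperbolic motions}, Publ. Math. IH\'ES \textbf{50} (1979), 171--202.

\end{thebibliography}

\end{document}
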